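\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pen}{\operatorname{pen}}

\title{Complexity of the Canadian Traveler Problem\\ on Restricted Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stochastic Canadian traveler problem (CTP), edges of a graph are blocked
independently at random, and a traveler who sees an edge only from its endpoints
must reach a target at minimum expected cost. Fried, Shimony, Benbassat and
Wenner proved that CTP is PSPACE-complete on general graphs, and asked which
topologies make it tractable. For series-parallel graphs, van Ee and Sitters
later proved NP-hardness.

We show that CTP is PSPACE-complete on outerplanar graphs of maximum degree
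three, and on graphs that become a tree of depth two when the target is removed.
With parallel edges allowed, we classify every minor-closed class of underlying
graphs: CTP is solvable in polynomial time if the 2-connected graphs in the class
have bounded size, and is PSPACE-complete otherwise. In particular, it is
PSPACE-complete on a single cycle with doubled edges.

Finally, large numbers are not needed for hardness on series-parallel graphs. It
persists with maximum degree three, unit weights, and blocking probabilities $0$
and $1/2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \emph{stochastic Canadian traveler problem} (CTP) \cite{PY}
consists of an undirected graph $G=(V,E)$, a source $s$, a target $t$, and for
each edge a non-negative weight and a blocking probability, both rational. Edges
are blocked independently, before the trip starts. The traveler learns the state
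of an edge on visiting one of its endpoints, and pays its weight for each
traversal. A policy is \emph{optimal} if it minimizes the expected cost of getting
from $s$ to $t$. We assume that some path from $s$ to $t$ is never blocked.

Parallel edges are allowed unless a graph is called simple. The set of edges
joining two vertices is a \emph{link}, and the links form the \emph{underlying
graph}. The \emph{length} of a link is the least weight of an unblocked edge in
it, or $\infty$ if there is none. Only the length matters to the traveler. A link
with $r$ edges can have any length distribution with $r$ finite values: give the
$j$th lightest edge the probability of the $j$th value, conditioned on no smaller
value, of being unblocked. So this is also the model of independent random edge
lengths studied in \cite{PT,NK}.

Papadimitriou and Yannakakis \cite{PY} showed that CTP is \#P-hard and solvable in
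polynomial space. Fried, Shimony, Benbassat and Wenner \cite{FSBW} proved that it
is PSPACE-complete. Their graph contains the incidence structure of an arbitrary
formula. They asked for the most general topology on which CTP is tractable, and
singled out tree-structured and series-parallel graphs. Efficient algorithms are
known for disjoint paths from $s$ to $t$, when the graph is simple \cite{BFS}, or
when all links share the same two possible lengths \cite{NK}. The closest hardness
result is due to van Ee and Sitters \cite{ES}, who proved that CTP is NP-hard on
series-parallel graphs. Outerplanar graphs have been studied for the adversarial
version of the problem \cite{Outer}. We prove PSPACE-completeness on small
subclasses of the series-parallel graphs, and answer the question of \cite{FSBW}
for every minor-closed class of underlying graphs.

As in \cite{FSBW}, the decision problem concerns the first action. We are given an
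instance whose edges at $s$ are never blocked, and one such edge $(s,v)$, and we
ask whether some optimal policy begins with it. The answer is yes exactly when the
optimal cost from $s$ equals the weight of $(s,v)$ plus the optimal cost from $v$.
Hence the problem is in PSPACE by \cite{PY}, and only hardness needs proof.
Moreover, wherever it is PSPACE-hard, so is computing the optimal cost, by a
reduction with two queries.

We begin with a scheduling game that encodes a quantified formula
(Section~\ref{sec:game}). We use it to prove hardness on disjoint paths of two
links each (Section~\ref{sec:paths}). A different reduction, through optimal
stopping, proves hardness on a cycle (Section~\ref{sec:cycle}). These two
topologies turn out to be the only obstacles to tractability, which gives our main
result, Theorem~\ref{thm:main} in Section~\ref{sec:classes}.
Section~\ref{sec:unit} reuses the scheduling game for graphs with unit weights.
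Throughout, $x_+=\max(x,0)$.

\section{A scheduling game is PSPACE-hard}\label{sec:game}

Let $\Phi=Q_1x_1\cdots Q_nx_n\,\varphi$ be a quantified boolean formula (QBF),
where $\varphi$ is a conjunction of $m\ge1$ clauses of one to three literals.
Deciding whether $\Phi$ is true is PSPACE-complete \cite{GJ}. Set $m_k=m$ if $x_k$
is existential, and $m_k=m+1+n-k$ if $x_k$ is universal.

We construct a sequence of \emph{bins}, numbered $1,2,\dots$. For $k=1,\dots,n$ in
turn, the sequence has a \emph{clock bin} of capacity $1$ (only if $x_k$ is
universal), followed by the \emph{early bin} and the \emph{late bin} of $x_k$,
each of capacity $m_k$. It ends with a \emph{last bin} of capacity $m$. Each
\emph{job} $i$ has a size $p_i$ and at most three allowed bins.
\begin{itemize}
\item The \emph{variable job} $X_k$ has size $m_k$, and is allowed in the early
and late bins of $x_k$.
\item For universal $x_k$, the \emph{clock} $C_k$ has size $1$, and is allowed only
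in its clock bin.
\item Each clause has a job of size $1$. It is allowed in the early bin of $x_k$ if
the clause contains $x_k$, and in the late bin of $x_k$ if it contains $\bar x_k$.
\item Each $x_k$ has $m_k$ \emph{fillers} of size $1$, allowed in its early and late
bins and in the last bin.
\end{itemize}
Letting a large job block one of two bins is a standard device in restricted
assignment; see for example \cite{EKS}. The total size equals the total capacity,
and we call it $P$. The numbers of variables, jobs and bins are at most $P$.

A \emph{schedule} is an order of the jobs, together with an allowed bin $r(i)$ for
each job $i$. It sets $x_k$ to true if $X_k$ is in its late bin, and to false
otherwise. It is \emph{perfect} if $r$ is non-decreasing along the order and every
bin is exactly full. An \emph{ordering strategy} places the jobs in order, one at a
time, and is told the value of each universal $x_k$ right after placing $C_k$. It
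\emph{wins} if, for all values of the universal variables, its order is that of a
perfect schedule with these values.

\begin{claim}\label{clm:game}
The truth assignments of a winning ordering strategy form a winning strategy for
the existential player of $\Phi$. Every winning strategy for that player arises in
this way.
\end{claim}

\begin{proof}
In a perfect schedule no clause job shares a bin with a variable job, so every
clause has a true literal. The bin of $X_k$ is determined by the total size placed
before it, and the clocks placed before it are the $C_j$ with $j\le k$. Hence a
winning ordering strategy sets each existential variable using only the earlier
universal ones.

Conversely, follow a winning strategy for $\Phi$, and fill the bins in order. Into
the bin that $X_k$ leaves free, put all unplaced clause jobs that are allowed
there, and complete it with fillers of $x_k$. Every clause job is placed in this
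way. Exactly $m$ fillers remain, and they fill the last bin.
\end{proof}

Next we recognize perfect schedules by a sum of rewards, one for each job. Let
$\tau_i$ be the total size of the jobs after $i$. Let $K_b$ be the total capacity
of the bins $b,b+1,\dots$, and let $L_b$ be the total size assigned to them. Define
the \emph{penalty} of a schedule as
\[
\pen=\sum_{i\text{ before }j}p_ip_j\,(r(i)-r(j))_+\;+\;\frac12\sum_b(L_b-K_b)^2 .
\]
It is $0$ for a perfect schedule, and at least $1/2$ for any other.

A job $i$ with allowed bins $r_0<\dots<r_l$ has $l+1$ \emph{hinges}
$(a_g,\theta_g)$, given by $a_0=p_ir_0$ and $\theta_0=8P(p_i-\frac12)$, and for
$g\ge1$ by
\[
a_g=p_i(r_g-r_{g-1}),\qquad
\theta_g=\frac1{r_g-r_{g-1}}\sum_{r_{g-1}<b\le r_g}K_b\;-\;\frac{p_i}2 .
\]
Its \emph{reward} in bin $r_h$ is $\sum_{g\le h}a_g(\theta_g-\tau_i)$. Note that
$\theta_0>P-\frac12\ge\theta_1>\dots>\theta_l>0$, and that $\sum_ga_g\le P^2$.

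\begin{claim}\label{clm:reward}
The total reward of every schedule is $R^*-\pen$, where the constant $R^*$ is
computable in polynomial time. For a fixed order, the reward of job $i$ in its best
bin is $\sum_ga_g(\theta_g-\tau_i)_+$.
\end{claim}

\begin{proof}
Up to a constant depending only on $i$, the reward of $i$ is
$p_i\sum_{b\le r(i)}(K_b-\tau_i-p_i/2)$. For each $b$ we have the following
identity, familiar from the study of weighted completion times \cite{EEI}:
\[
\sum_{i:\,r(i)\ge b}p_i\Big(\tau_i+\frac{p_i}2\Big)=\frac{L_b^2}2+
\sum_{\substack{i\text{ before }j\\ r(i)\ge b>r(j)}}p_ip_j .
\]
Sum over $b$ and complete the square. The second statement holds because the
$\theta_g$ decrease and $\theta_0>\tau_i$.
\end{proof}

Set $\rho=1/(8P)$, and call $p_i-\rho\theta$ the \emph{level} of a hinge
$(a,\theta)$ of job $i$. Hinge $0$ has level $1/2$, and the other hinges have
levels in $[p_i-\frac18,\,p_i]$. In Sections~\ref{sec:paths} and~\ref{sec:unit},
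$O(x)$ denotes a quantity whose absolute value is at most $x$ times a fixed
polynomial in $P$.

\section{Complexity of CTP on disjoint paths}\label{sec:paths}

\begin{theorem}\label{thm:paths}
CTP is PSPACE-complete when the underlying graph is $K_{2,r}$, consisting of $r$
paths of two links from $s$ to $t$. This holds even if every link has at most four
edges.
\end{theorem}

Each job becomes a path, and the traveler orders the jobs by visiting their paths.
As in the baiting gadgets of \cite{FSBW}, the incentive for a visit is the chance
of a cheap edge to $t$. We tune these chances so that all orders are equally good.
Some further edges to $t$ then break the tie according to the rewards of
Section~\ref{sec:game}.

\subsection{Box Gadgets}\label{sec:box}

A \emph{box} with \emph{cost} $c\in(0,2]$ and random \emph{offer}
$Y\in[-1,\infty]$ is a path $(s,v,t)$ whose links have lengths $c/2$ and
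$2+Y-c/2$. We subtract $2$ from the cost of every trip. The traveler \emph{opens}
the box by going to $v$, and sees $Y$. Accepting the offer ends the trip at cost
$Y$. Rejecting it costs $c$, and the offer remains available from $s$ at cost $Y$.
This is the search problem of Weitzman \cite{Weitzman}, except that the cost of a
box is waived when its offer is accepted at once.

Suppose that $S$ is the set of unopened boxes, and $y$ is the best available offer.
The optimal cost from $s$ is then
\[
V(S,y)=\min\Big\{y,\ \min_{i\in S}\E\min\big(Y_i,\ c_i+V(S-i,\min(y,Y_i))\big)\Big\}.
\]
The offer $-1$ is called a \emph{jackpot}, and is always accepted. A box is
\emph{neutral} if its probability of no jackpot is $q=1/(1+c)$. For a neutral box
and any number $v$,
\begin{equation}\label{eq:neutral}
-(1-q)+q(c+v)=qv .
\end{equation}

\subsection{CTP-graph Construction}

We take a QBF $\Phi$ in which $x_1$ is existential, and exactly one value of $x_1$
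makes the rest of the formula true. It is PSPACE-hard to decide which value this
is. Indeed, take QBFs on disjoint variables that express membership and
non-membership of an input in a PSPACE-complete language. Add $x_1$ to every clause
of the first and $\bar x_1$ to every clause of the second, and take their
conjunction. Then split the long clauses using innermost existential variables.

Set $\alpha=1/(64P^5)$, $\beta=1/(4n)$ and $\delta=\alpha^nP^{-c}$, where $c$ is a
sufficiently large absolute constant. For each universal $x_k$, increase the value
$\theta_1$ of the job $X_k$ by $\beta/m_k$. This adds a \emph{bonus} $\beta$ to its
reward in the late bin. We still have $\theta_1\le P$, so the level of this hinge
stays in $[m_k-\frac18,\,m_k]$.

Write $y(u)=\rho+2\delta u$. The graph has the following paths.
\begin{itemize}
\item A \emph{default path}, with fixed lengths $1$ and $1+y(P)$. It makes the offer
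$y(P)$ available from the start.
\item A box $Z$ of cost $1+\rho$. Its offer is $-1$ or $\infty$, with equal
probabilities.
\item For each job $i$, a neutral box of cost $c_i=\delta p_i$. Given no jackpot,
its offer is $y(U_i)$, with $U_i$ distributed as follows. For each hinge
$(a,\theta)$ of $i$, it equals the level of that hinge with probability $\delta a$;
this is a \emph{hinge offer}. If $i$ is the clock $C_k$, then with probability
$\alpha$ it equals $m_k-\frac12$, and we say that the clock \emph{rings}. Otherwise
$U_i=\infty$.
\end{itemize}
Every link has at most four finite lengths, and all numbers have polynomially many
bits.

\subsection{Proof of Theorem \ref{thm:paths}}

For a set $S$ of jobs let $Q_S=\prod_{i\in S}q_i$, and let $U_S=\min_{i\in S}U_i$,
where the $U_i$ are independent. For $0\le u\le P$ define
\[
H(S,u)=Q_S\big(\rho+\delta\,\E\min(u,U_S)\big).
\]
We have $V(\{Z\},y(u))=(\rho+y(u))/2=H(\emptyset,u)$. By \eqref{eq:neutral},
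$H(S,u)$ is the cost of opening the boxes of $S$ in any order, accepting only
jackpots, and then finishing optimally. Hence the \emph{gain}
\[
G(S,u)=H(S,u)-V(S\cup\{Z\},y(u))
\]
is non-negative.

\begin{claim}\label{clm:Zlast}
If $Z$ and a non-empty set $S$ of job boxes are unopened, then every optimal policy
opens a job box next.
\end{claim}

\begin{proof}
Stopping costs $y(u)>H(S,u)$. To rule out opening $Z$, we show by induction on $S$
that for $y>0$,
\begin{equation}\label{eq:noZ}
V(S,y)\ge Q_S\,\E\min(y,y(U_S))-\frac\rho4\sum_{i\in S}c_i .
\end{equation}
Stopping satisfies this bound. Suppose box $i$ is opened, and put
$V'=V(S-i,\min(y,y(U_i)))$. As $V'\le y(U_i)$, the cost given no jackpot is at
least $V'$, and it equals $c_i+V'$ when $U_i=\infty$. Moreover
$\Pr[U_i<\infty]\le\alpha+\delta P^2\le\rho/4$. By \eqref{eq:neutral}, the expected
cost is at least $q_i\E V'-\rho c_i/4$, and \eqref{eq:noZ} follows.

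Opening $Z$ costs $(\rho+V(S,y(u)))/2$. By \eqref{eq:noZ} this is at least
\[
H(S,u)+\frac\rho2\Big(1-Q_S-\frac14\sum_{i\in S}c_i\Big).
\]
Since $\sum_{i\in S}c_i\le1$, we have $1-Q_S\ge\frac12\sum_{i\in S}c_i$, so the cost
exceeds $H(S,u)$.
\end{proof}

By Claim~\ref{clm:Zlast} and \eqref{eq:neutral}, $G(S,u)=\max_{i\in S}G_i(S,u)$,
where
\begin{align*}
G_i(S,u)&=q_i\,\E\max\big(g,\ G(S-i,\min(u,U_i))\big),\\
g&=c_i+H(S-i,\min(u,U_i))-y(U_i).
\end{align*}
The optimal actions are the maximizing boxes. We have $g\le\delta(p_i-U_i)$, which
is negative when a clock rings. So $g$ can be positive only for a hinge offer,
which has probability $O(\delta)$. It follows that $G=O(\delta^2)$ everywhere.

Let $U_i^\circ$ equal $U_i$ if $i$ is a clock that rings, and $\infty$ otherwise.
Define $U^\circ_S$ accordingly. Consider the offer of a hinge $(a,\theta)$ of level
$\ell$, and let $\tau$ be the total size of $S-i$. Then
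$Q_{S-i}=1-\delta\tau+O(\delta^2)$, and $U_{S-i}=U^\circ_{S-i}$ with probability
$1-O(\delta)$. Therefore
\[
g=\rho\delta\,(\theta-\tau-\Delta)+O(\delta^2),\qquad\text{where }
\Delta=\frac1\rho\,\E\big(\ell-\min(u,U^\circ_{S-i})\big)_+ .
\]
Substituting this, and using $G=O(\delta^2)$, we get
\begin{equation}\label{eq:ideal}
G_i(S,u)=\rho\delta^2\sum_{\text{hinges of }i}a\,(\theta-\tau-\Delta)_+
+\E\,G\big(S-i,\min(u,U_i^\circ)\big)+O(\delta^3).
\end{equation}

This is nearly the recursion of the following \emph{ideal game}. Jobs are placed one
at a time, and each clock rings with probability $\alpha$ when placed. The number
$u$ is the minimum of $P$ and the levels rung so far. Placing $i$ earns the sum
over hinges in \eqref{eq:ideal}. By induction on $|S|$, the quantity
$G_i(S,u)/(\rho\delta^2)$ is within $O(\delta)$ of the best expected earnings of
the ideal game when $i$ is placed next. We read a universal $x_k$ as true if $C_k$
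is silent, and as false if it rings. The deterministic strategies of the ideal game
are then the ordering strategies.

\begin{claim}\label{clm:ideal}
All winning ordering strategies have the same expected earnings in the ideal game.
Every other ordering strategy earns at least $\alpha^n/(8n)$ less.
\end{claim}

\begin{proof}
Every ring has level at least $m+\frac12$. So $\Delta=0$, except for hinge $1$ of a
universal $X_k$. The level of that hinge is below the ring level of $C_j$ for $j<k$,
and at least $3/8$ above it for $j\ge k$. There are two cases.

If some $C_j$ with $j\ge k$ has already rung, then $\Delta\ge3P>\theta$, and the
hinge pays nothing. In effect, the late bin is forbidden to $X_k$. Otherwise
$u\ge\ell$, so $\Delta$ depends only on the set of unplaced clocks, and
\[
0\le a\Delta\le P\cdot8P\cdot n\alpha P\le\beta/2 .
\]
In effect, the bonus of $X_k$ is reduced to a number in $[\beta/2,\beta]$. Call this
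number $\beta_k$ when the unplaced clocks are the $C_j$ with $j>k$, as they are in
every perfect schedule.

By Claim~\ref{clm:reward}, a play earns the maximum, over all choices of bins that
are not forbidden, of $R^*-\pen$ plus the bonuses of the late universal jobs. Compare
this with the benchmark
\[
R^*+\sum_{k:\,C_k\text{ silent}}\beta_k ,
\]
whose expectation does not depend on the strategy. An imperfect schedule falls short
of it by at least $\frac12-n\beta=\frac14$. In a perfect schedule, the late bin is
forbidden to $X_k$ exactly when $C_k$ rings. Such a schedule falls short by the sum
of $\beta_k$ over those $k$ for which $C_k$ is silent but $X_k$ is early.

Thus a play meets the benchmark if its order is that of a perfect schedule with the
right universal values. Every other play falls short by at least $\beta/2=1/(8n)$.
Each pattern of rings has probability at least $\alpha^n$, and the claim follows.
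\end{proof}

Since $\Phi$ is true, a winning ordering strategy exists. The first bin is the early
bin of $x_1$. By Claim~\ref{clm:game}, all winning strategies begin with $X_1$ if the
winning value of $x_1$ is false, and none of them does if it is true. For $c$ large
enough, the error $O(\delta)$ is less than half the gap in Claim~\ref{clm:ideal}.
Hence opening the box of $X_1$ is an optimal first action if and only if the winning
value is false. \qed

\medskip
Now replace each edge $(v,t)$ by a path $(v,v',t)$, where $(v,v')$ has weight $0$ and
is never blocked, and $(v',t)$ is a copy of the old edge. The traveler at $v$ can
inspect all these copies for free, so we obtain:

\begin{corollary}\label{cor:tree}
CTP is PSPACE-complete on simple graphs $G$ in which $G-t$ is a tree of depth two
rooted at $s$.
\end{corollary}

At depth one, $G$ is a simple disjoint-path graph, and CTP is tractable \cite{BFS}.

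\section{Complexity of CTP on cycles}\label{sec:cycle}

\begin{theorem}\label{thm:cycle}
CTP is PSPACE-complete when the underlying graph is a cycle. This holds even if every
link has at most two edges.
\end{theorem}

On a cycle the traveler has two routes to $t$, and changing routes costs the length of
the arc explored so far. We store a sequence of coin tosses in this length. The
traveler cannot influence the coins, so we first show that deciding when to stop is
already hard. The notation of this section is independent of the previous two.

\subsection{A Stopping Problem}

Given numbers $w_1,\dots,w_N$, $M$ and $h_0,\dots,h_{N-1}$, let $F_N(x)$ be $1$ if
$x=M$ and $0$ otherwise. For $k<N$ let
\begin{equation}\label{eq:stop}
f_k(x)=\frac{F_{k+1}(x)+F_{k+1}(x+w_{k+1})}2-h_k,\qquad F_k(x)=f_k(x)_+ .
\end{equation}
Here a player pays $h_k$ for each further coin, may quit at any time, and wins $1$ if
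the final sum is $M$. The encoding of constraints by digits in the next proof is the
usual one for subset sum. It also underlies the hardness of subset-sum games
\cite{FJ} and their stochastic version \cite{HK}, in which a player chooses some of
the summands.

\begin{claim}\label{clm:stop}
From a QBF $\Phi$ one can compute in polynomial time multiples $w_k\ge0$ and $M>0$ of
$16$, and rationals $h_k\in[0,1]$, such that $f_0(0)=2^{-N-1}$ if $\Phi$ is true, and
$f_0(0)=-2^{-N-1}$ otherwise.
\end{claim}

\begin{proof}
Let $\Phi=Q_1x_1\cdots Q_nx_n\,\varphi$. A \emph{transcript} is a string of $3n$ bits
$y_1^0,y_1^1,x_1,\dots,y_n^0,y_n^1,x_n$. Put $v_0=1$ and $v_i=y_i^{x_i}$.
\emph{Check $i$} requires $v_{i-1}=y_i^0\wedge y_i^1$ if $Q_i=\forall$, and
$v_{i-1}=y_i^0\vee y_i^1$ if $Q_i=\exists$. A transcript is \emph{valid} if all checks
hold and $v_n=\varphi(x_1,\dots,x_n)$.

Take a circuit of NAND gates that tests validity. For a gate with inputs $z',z''$,
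introduce an output bit $z$, a slack bit $u$, and the equation $z'+z''+2z+u=3$. For
given inputs it has exactly one solution, and there $z$ is their NAND. Add the
equation that the output of the circuit is $1$. Multiply the $j$th equation by
$16\cdot8^j$ and sum. No left side exceeds $5$, so the resulting equation
$\sum_{k\le N}w_kz_k=M$ is equivalent to the system. We list the bits of the
transcript first. A valid transcript extends to exactly one solution, and an invalid
one to none.

Set $h_0=2^{-N-1}$, $h_{3i-1}=2^{3i-1-N}$ for $1\le i\le n$, and all other $h_k=0$.
Call a prefix of $3i$ bits \emph{good} if checks $1,\dots,i$ hold, and $v_i$ is the
truth value of $\Phi$ with $x_1,\dots,x_i$ fixed as in the prefix. We show by downward
induction on $i\ge1$ that $F_{3i}$, at the weighted sum of a prefix, is $2^{3i-N}$ if
the prefix is good, and $0$ otherwise.

For $i=n$, good means valid, and the statement follows from the count of solutions.
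Assume it for $i$, and fix the first $3i-3$ bits. By the choice of $h_{3i-1}$, the
value of $F_{3i-1}$ is $2^{3i-1-N}$ if both values of $x_i$ give a good prefix, and $0$
otherwise. Both are good exactly when checks $1,\dots,i$ hold and $y_i^0,y_i^1$ are the
correct truth values for $x_i=0,1$. One pair $(y_i^0,y_i^1)$ has this property if the
fixed prefix is good, and no pair has it otherwise. Averaging over the four pairs gives
the statement for $i-1$. For $i=1$ the average is $2^{-N}$ or $0$, according to the
truth of $\Phi$, and $h_0$ is subtracted from it.
\end{proof}

\subsection{CTP-graph Construction}\label{sec:cyclecons}

Set $W=M+\sum_kw_k$, $\sigma=2^{-N}/(100NW)$ and $\Gamma=100\sigma^{-N}$. The cycle
consists of two paths from $s$ to $t$, its \emph{sides}. We build them from $s$ in
\emph{stages} $k=0,\dots,N$.

Stage $k$ adds a \emph{short link} of length $a_k$ to one side, and a \emph{long link}
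of length $b_k$ to the other. The roles of the sides alternate from stage to stage. For
$k\ge1$, each of the two links is \emph{absent} with probability $\sigma$, which means
that its length is $0$ instead. For $k<N$ the long link is followed by a \emph{coin
link}, of length $0$ or $w_{k+1}$ with equal probabilities. When comparing stages, we
regard all coin links as having stage $-1$.

Stage $N$ ends with three \emph{tail links}, which lead to $t$. Its short link is
followed by a link of length $\infty$ with probability $1/2$, and then by a link of
length $4K$ with probability $3/4$. Its long link is followed by a link of length $6K$
with probability $1/2$. Otherwise the tail links have length $0$.

To define the lengths we need one more quantity. Of two non-coin links on opposite
sides, we call one \emph{preferred}, as follows. If their stages differ, it is the one
of lower stage. Within a stage the order of preference is: the long link, the short
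link, the tail link of length $4K$, that of length $6K$, and that of length $\infty$.
Any link is preferred to the symbol $t$.

For $k<N$, let $A$ be the first non-coin link of non-zero length beyond the short link
of stage $k$, or $t$ if there is none. Define $B$ in the same way for the long link. Let
\[
\lambda=\begin{cases}0&\text{if $A$ is preferred to $B$,}\\
2&\text{if $B$ is preferred to $A$,}\\
1&\text{if $A=B=t$,}\end{cases}
\qquad\qquad\gamma_k=\E\lambda .
\]
The number $\gamma_k$ depends only on $k$, $N$ and $\sigma$, and is computed by summing
over the pairs $(A,B)$. If the short and long links of stage $k+1$ are both present,
then $A$ is the long one, and $\lambda=0$. If only the short one is present, then
$\lambda=2$. Hence $\sigma\le\gamma_k\le4\sigma$.

Write $D_k=\sum_{j\le k}(a_j+b_j)$, with $D_{-1}=0$. For $k=0,\dots,N-1$ define $a_k$
and $b_k$ by
\begin{equation}\label{eq:calib}
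a_k=\Gamma(D_{k-1}+W),\qquad \gamma_kD_k=2a_k-h_k-4\sigma W .
\end{equation}
Then $D_k\ge a_k/(4\sigma)\ge3a_k$, so $b_k\ge a_k$. Finally set
\[
K=4\Gamma(D_{N-1}+W),\qquad a_N=\frac{11K}{32}-\frac12,\qquad b_N=K-a_N-D_{N-1}-M .
\]
All numbers have polynomially many bits, and every link has at most two possible
lengths. For $j\ge0$, every non-zero length of stage $j$ is at least
$\Gamma(D_{j-1}+W)$, while all links of lower stages together have length at most
$D_{j-1}+W$.

\subsection{Proof of Theorem \ref{thm:cycle}}

We may assume that a new link of length $0$ is crossed as soon as it is seen. Whenever
there is a choice to make, the traveler therefore stands at one end of an explored arc,
and each end has a \emph{pending} link of known non-zero length. The choice is which
pending link to cross next.

\begin{claim}\label{clm:sep}
Suppose that the pending links have stages $i<j$, and that the traveler can reach the one
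of stage $i$ using only links of length $0$ or of stage below $j$. Then every optimal
policy crosses that link next.
\end{claim}

\begin{proof}
Take a policy that crosses the other link next. It costs at least $\Gamma(D_{j-1}+W)$ in
every outcome. Precede it by a detour along the side of the stage $i$ link. The detour
goes up to the first non-zero link of stage at least $j$ and returns, or ends the trip if
it reaches $t$. It costs at most $2(D_{j-1}+W)$, and it reaches $t$ with probability at
least $\sigma^N/8$. As $\Gamma\sigma^N/8>2$, the new policy is strictly better.
\end{proof}

A state is \emph{critical at stage $k$} if the pending links are the short and long links
of stage $k$. Let $D$ be the length of its explored arc, and call $x=D-D_{k-1}$ its
\emph{offset}. The offset is the sum of the first $k$ coin links, minus the nominal lengths
of the absent links passed so far. In particular $x\le w_1+\dots+w_k$.

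Let $S_k(x)$ be the best expected remaining cost of a traveler who stands at the short link
and crosses it. Define $L_k(x)$ in the same way for the long link, and put
\[
\phi_k(x)=D+L_k(x)-S_k(x),\qquad\psi_k(x)=\phi_k(x)_+ .
\]
The optimal cost from the end with the short link is $D+L_k(x)-\psi_k(x)$. From the other
end it is $L_k(x)$, provided that $\phi_k(x)\le2D$. At the start $k=D=x=0$, so the short
link is an optimal first action if and only if $\phi_0(0)\ge0$.

We show that $\phi_k$ follows the recursion \eqref{eq:stop}. The base case is a direct
computation, given in Appendix~\ref{app:last}.

\begin{claim}\label{clm:last}
With $z=x-M$, we have $\phi_N(x)=1-z/16$ for $z\ge0$, and $\phi_N(x)=1+11z/16$ for $z\le0$.
In a non-critical state with both pending links of stage $N$, it is optimal from either end
to cross the preferred link next.
\end{claim}

In particular $\psi_N(x)=F_N(x)$ whenever $x$ is a multiple of $16$.

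\begin{claim}\label{clm:rec}
For every critical state at stage $k$ with offset $x$, the following hold.
\begin{enumerate}
\item[(a)] If $x+w_{k+1}+\dots+w_N\le0$, then $\phi_k(x)\le0$.
\item[(b)] $\phi_k(x)\le1+4\sigma W(N-k)\le2$.
\item[(c)] If $k<N$, then for some $\varepsilon_k\in[0,8\sigma W]$,
\[
\phi_k(x)=(1-\sigma)^2\,\frac{\psi_{k+1}(x)+\psi_{k+1}(x+w_{k+1})}2-h_k
+\gamma_kx-\varepsilon_k .
\]
\end{enumerate}
\end{claim}

\begin{proof}
We use downward induction on $k$. For $k=N$, apply Claim~\ref{clm:last} and $M\ge16$. Let
$k<N$, and let $A$, $B$ and $\lambda$ be as in Section~\ref{sec:cyclecons}. Let $\mu_A$ be
the total length of the coin links between the short link and $A$, and let $\mu_B$ be that
between the long link and $B$. Put $\mu=\mu_A+\mu_B$, and
\[
D'=D+a_k+b_k+\mu=D_k+x+\mu .
\]
If $A,B\ne t$, let $V_A$ and $V_B$ be the optimal costs from the two ends of the arc of
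length $D'$ whose pending links are $A$ and $B$. Otherwise put $V_A=V_B=0$.

By Claim~\ref{clm:sep}, a traveler who crosses the short link continues up to $A$. Unless
$A=t$, the traveler then walks back, crosses the long link, and continues up to $B$. The
same holds with the sides exchanged. Hence
\begin{align*}
S_k(x)&=\E\big[a_k+\mu_A+\mathbf 1_{A\ne t}\,(D'+V_B)\big],\\
L_k(x)&=\E\big[b_k+\mu_B+\mathbf 1_{B\ne t}\,(D'+V_A)\big].
\end{align*}
So $\phi_k(x)=\E[g-2a_k-2\mu_A]$, where
\[
g=D'+\mathbf 1_{B\ne t}\,(D'+V_A)-\mathbf 1_{A\ne t}\,(D'+V_B).
\]
We evaluate $g$ in three cases.
\begin{itemize}
\item If $A=t$ or $B=t$, then $g=\lambda D'$ directly.
\item If $A$ and $B$ give a non-critical state, the preferred link is crossed next from
either end, by Claims~\ref{clm:sep} and~\ref{clm:last}. Thus $V_B=D'+V_A$ if $A$ is
preferred, and $V_A=D'+V_B$ otherwise. Again $g=\lambda D'$.
\item Suppose they give a critical state at stage $j>k$, with offset $x'=D'-D_{j-1}$. By (b)
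we have $\phi_j(x')\le2\le2D'$. If $A$ is the long link, then $\lambda=0$ and
$g=\psi_j(x')$. If $B$ is the long link, then $\lambda=2$ and $g=2D'-\psi_j(x')$.
\end{itemize}
In the last case, if $j>k+1$, then $x'+w_{j+1}+\dots+w_N\le W-a_{k+1}\le0$, and so
$\psi_j(x')=0$ by (a). The event $j=k+1$ has probability $(1-\sigma)^2$. On this event $A$
is the long link, $\mu_A=0$, and $x'$ is $x$ or $x+w_{k+1}$ with equal probabilities.
Altogether,
\[
\phi_k(x)=(1-\sigma)^2\,\frac{\psi_{k+1}(x)+\psi_{k+1}(x+w_{k+1})}2
+\gamma_k(D_k+x)-2a_k+\E[\lambda\mu-2\mu_A].
\]
The variable $\lambda\mu-2\mu_A$ vanishes on that event, and has absolute value at most $2W$
elsewhere. So its expectation lies in $[-4\sigma W,4\sigma W]$, and \eqref{eq:calib} gives
(c).

Under the hypothesis of (a) we have $x\le0$, and both $\psi_{k+1}$ terms vanish by
induction. This proves (a). Statement (b) follows from (c) and $\gamma_kx\le4\sigma W$.
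\end{proof}

Let $x$ be a sum of some of $w_1,\dots,w_k$, so that $0\le x\le W$. Compare
Claim~\ref{clm:rec}(c) with \eqref{eq:stop}. Since $0\le F_{k+1}\le1$, each stage adds an
error of at most $2\sigma+4\sigma W+8\sigma W\le14\sigma W$. Therefore
\[
|\phi_0(0)-f_0(0)|\le14\sigma WN<2^{-N-1}.
\]
By Claim~\ref{clm:stop}, the short link is an optimal first action if and only if $\Phi$ is
true. \qed

\medskip
In each link with two edges, the heavier edge is never blocked. Subdividing it turns the
link into a triangle, and changes no costs. Where two triangles meet, separate them by a
never blocked edge of weight $0$. This gives:

\begin{corollary}\label{cor:outer}
CTP is PSPACE-complete on simple outerplanar graphs of maximum degree three.
\end{corollary}

\section{Complexity of CTP on minor-closed classes}\label{sec:classes}

Theorems~\ref{thm:paths} and~\ref{thm:cycle} together yield the classification.

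\begin{theorem}\label{thm:main}
Let $\mathcal C$ be a class of simple graphs that is closed under minors, or just under
topological minors. Consider CTP on the instances whose underlying graph is in $\mathcal C$.
\begin{enumerate}
\item If the 2-connected graphs in $\mathcal C$ have bounded size, then the optimal cost and
the optimal first actions can be computed in polynomial time.
\item Otherwise CTP is PSPACE-complete, even if every link has at most four edges.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that every block (maximal 2-connected subgraph or bridge) has at most $b$ vertices.
All paths from $s$ to $t$ pass through the same blocks and cut vertices, in the same order.
Consider the moves of a policy inside one of these blocks, until it first reaches the exit
of that block. The links outside the block are independent of those inside, so these moves
form a randomized policy for the block alone. Conversely, optimal policies for the blocks
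can be run one after another. Hence the optimal cost is the sum of the optimal costs of the
blocks.

Inside a block, a state consists of the current vertex, the visited set, and the lengths
seen. There are at most $b\,2^b(|E|+1)^{b^2}$ states. Each step follows a shortest known
path to an unvisited vertex, so dynamic programming finds the optimal cost in polynomial
time. The first actions are then found as in Section~\ref{sec:intro}.

For the second part we use \cite[Proposition~9.4.2]{Diestel}: for every $r$, each
sufficiently large 2-connected graph contains the cycle of length $r$ or $K_{2,r}$ as a
topological minor. So $\mathcal C$ contains all cycles or all graphs $K_{2,r}$, and
Theorem~\ref{thm:cycle} or Theorem~\ref{thm:paths} applies.
\end{proof}

\begin{corollary}
In the second case of Theorem~\ref{thm:main}, computing the optimal expected cost is
PSPACE-hard under Turing reductions.
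\end{corollary}

\section{Complexity of CTP with unit weights}\label{sec:unit}

The reductions above use numbers of exponential precision. On series-parallel graphs this
can be avoided.

\begin{theorem}\label{thm:unit}
For every fixed $\kappa>0$, it is PSPACE-hard to approximate the optimal expected cost
within a factor $1+|V|^{-\kappa}$. This holds on simple series-parallel graphs with
terminals $s$ and $t$, maximum degree three, unit weights, and blocking probabilities $0$
and $1/2$.
\end{theorem}

\begin{proof}
Every language in PSPACE has a public-coin interactive proof with perfect completeness and
soundness error at most $1/2$ \cite{Shamir}. Write the final test of the verifier as a 3-CNF
formula with innermost existential variables. It follows that it is PSPACE-hard to
distinguish true QBFs from \emph{strongly false} ones, in which every strategy satisfies
$\varphi$ with probability at most $1/2$ when the universal variables are fair coins.

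Take the jobs and hinges of Section~\ref{sec:game} for such a formula, without bonuses. Set
$\delta=P^{-c}$ for a sufficiently large constant $c$, and let $\varepsilon=\rho\delta^3$ and
$d=\varepsilon/(8n)$. We use the conventions of Section~\ref{sec:box}. There is a default
path with offer $\rho$. Each job $i$ has a neutral box of cost $c_i=\delta p_i$. Given no
jackpot, for each hinge $(a,\theta)$ the box offers $\rho+\delta(p_i-\rho\theta)$ with
probability $\delta^2a$, and otherwise it offers $\infty$.

For each universal $x_k$ we make three changes. Hinge $1$ of $X_k$ is omitted. The boxes of
$C_k$ and $X_k$ start at a new \emph{hub} vertex, which is joined to $s$ by a link of length
$d$. Finally, with probability $1/2$ the link from the hub into the box of $X_k$ is longer by
$\rho\delta^2m_k/2$. We then say that coin $k$ shows \emph{heads}. The coin is seen on the
first visit to the hub. The resulting graph is series-parallel.

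\begin{claim}\label{clm:unit}
There is a number $h$, computable in polynomial time, such that the optimal cost is at most
$h+O(\delta^4)$ if $\Phi$ is true, and at least $h+d-O(\delta^4)$ if $\Phi$ is strongly false.
\end{claim}

\begin{proof}
Every hinge offer is at least $\rho+\delta/2>\rho+d$. Once rejected, it is worse than the
default path, both from $s$ and from any hub. So it suffices to consider deterministic
policies that ignore rejected offers, and walk to each new vertex along a shortest path. We
may also assume that the default path is used only after all boxes are open. Indeed, by
\eqref{eq:neutral}, opening one more box first costs at most $q_i\rho+O(\delta^2)<\rho$.

Fix such a policy, and fix the coins. The \emph{tour} is the walk made when all offers are
$\infty$. Number the jobs $1,\dots,J$ in the order of the tour. Let $e_j$ be the length walked
between boxes $j$ and $j+1$, in excess of $(c_j+c_{j+1})/2$. Define $e_0$ and $e_J$ in the same
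way for the walks from and to $s$. Each $e_j$ is $O(\delta^2)$. Let $W_j$ be the expected
remaining cost after box $j$ has been rejected and $c_j$ has been paid, and let $W_0$ be the
total expected cost. Then $W_J=e_J+\rho$, and by \eqref{eq:neutral},
\[
W_{j-1}=e_{j-1}+q_j\Big(W_j-\delta^2\sum a\,(c_j+W_j-y)\Big),
\]
where the sum is over the hinge offers $y$ that the policy accepts at box $j$. This gives
$W_j=\rho(1-\delta\tau_j)+O(\delta^2)$, and so
$c_j+W_j-y=\rho\delta(\theta-\tau_j)+O(\delta^2)$. With $Q_j=q_1\cdots q_j$ we obtain
\[
W_0=\rho Q_J+\sum_{j=0}^JQ_je_j
-\varepsilon\sum_{j=1}^J\ \sum_{\text{accepted}}a\,(\theta-\tau_j)+O(\delta^4).
\]
Each crossing between $s$ and a hub contributes $d+O(\delta^4)$ to $\sum_jQ_je_j$. If coin $k$
shows heads and $X_k$ is job $j$, its longer link contributes
\[
\rho\delta^2m_k\,\frac{Q_{j-1}+Q_j}2
=\rho\delta^2m_k\Big(1-\delta\big(P-\tau_j-\tfrac{m_k}2\big)\Big)+O(\delta^4).
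\]
Up to a constant, the main term is $-\varepsilon m_k(\theta_1-\tau_j)$, which is the term of the
omitted hinge. So $X_k$ receives the reward of its late bin on heads, and that of its early bin
on tails. Give it that bin, and give all other jobs their best bins. By
Claim~\ref{clm:reward},
\[
W_0\ge h(\text{coins})+\Lambda-O(\delta^4),\qquad
\Lambda=\varepsilon\pen+d\sum_{k\text{ universal}}
\big(n_k-2-2\cdot\mathbf 1_{\text{coin $k$ is heads}}\big).
\]
Here $n_k$ is the number of crossings between $s$ and hub $k$, and $h(\text{coins})$ is an
explicit affine function of the coins that does not depend on the policy. Equality holds, up to
$O(\delta^4)$, if the policy accepts exactly the hinge offers with $\theta>\tau_j$. Let $h$ be
the mean of $h(\text{coins})$.

Each $n_k$ is even and at least $2$. So an imperfect schedule has
$\Lambda\ge\varepsilon/2-2nd\ge2d$. In a perfect schedule, heads forces $n_k\ge4$, because the
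jobs of the early bin separate $C_k$ from $X_k$. Thus $\Lambda=0$ or $\Lambda\ge2d$. If
$\Lambda=0$, the schedule is perfect, and each clock is opened during the first visit to its hub.

If $\Phi$ is true, a winning ordering strategy achieves $\Lambda=0$ for all coins. Now let $\Phi$
be strongly false. Any policy defines a strategy for $\Phi$, as follows. To set an existential
$x_k$, follow the tour using the earlier coins, until it opens $X_k$ or enters the hub of a later
variable. Set $x_k$ to true exactly if $X_k$ was opened and the total size before it equals the
total capacity before its late bin. Whenever $\Lambda=0$, this strategy reproduces the assignment
of a perfect schedule, and so satisfies $\varphi$. Hence $\Lambda\ge2d$ with probability at least
$1/2$.
\end{proof}

For $c$ large enough, the two cases differ by at least $d/2$, which is inverse polynomial in $P$.
The optimal cost is at most $3$ after the subtracted constant is restored.
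Appendix~\ref{app:unit} brings the instance into the stated form while preserving this gap, which
proves the theorem.
\end{proof}

\section{Discussion}

When link lengths have arbitrary finite distributions, Theorem~\ref{thm:main} leaves no
intermediate complexity among minor-closed classes. Unless $\mathrm P=\mathrm{PSPACE}$, the only
such restriction that helps is a bound on the size of the blocks. The $st$-reliability problem is
easy on all our hard instances, since they are series-parallel. So tractable reliability does not
lead to tractable CTP, a possibility raised in \cite{FSBW}. This follows from \cite{ES} if
$\mathrm P\ne\mathrm{NP}$, and our results show that these topologies have the full complexity of
the general problem.

Theorem~\ref{thm:main} does not classify all minor-closed classes when parallel edges are
forbidden. There, Corollaries~\ref{cor:tree} and~\ref{cor:outer} give hardness for
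tree-structured, outerplanar, series-parallel and planar graphs, and for every treewidth bound of
at least two. Simple cycles, however, are easy, so the boundary is different. Ladders are a
natural next case.

Large numbers are necessary in Theorem~\ref{thm:cycle}. A state on a cycle is described by the two
pending links and their lengths, the end at which the traveler stands, and the length of the
explored arc. Dynamic programming therefore takes polynomial time for integer weights given in
unary. For cycles we proved many-one hardness for the first action, but only Turing hardness for
the optimal cost.

Finally, Theorem~\ref{thm:unit} rules out a fully polynomial-time approximation scheme for the
optimal cost on series-parallel graphs, unless $\mathrm P=\mathrm{PSPACE}$. Our reductions do not
rule out any constant approximation factor above $1$ on these graphs.

\appendix

\section{The last stage of the cycle}\label{app:last}

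\begin{proof}[Proof of Claim~\ref{clm:last}]
In a critical state at stage $N$ we have $D+a_N+b_N=K+z$, and both $D$ and $|z|$ are at most
$D_{N-1}+W\le K/400$. Crossing the short link reveals the remaining length of its side. This is
$0$, $4K$ or $\infty$, with probabilities $\frac18$, $\frac38$ and $\frac12$. Crossing the long
link reveals a remaining length of $0$ or $6K$, with equal probabilities.

Suppose that the long link is crossed first, and $6K$ is seen. The traveler can pay it, or change
sides at expected cost
\[
(K+z)+\tfrac38\cdot4K+\tfrac12(K+z+6K)=6K+\tfrac32z .
\]
Hence $L_N(x)=b_N+3K+\frac34\min(z,0)$.

Suppose that the short link is crossed first. If $\infty$ is seen, the traveler changes sides, at
expected cost $(K+z)+3K$. If $4K$ is seen, changing sides costs
\[
(K+z)+\tfrac12\min(6K,\ K+z+4K)=\tfrac72K+\tfrac32z<4K .
\]
Hence
\[
S_N(x)=a_N+\tfrac12(4K+z)+\tfrac38\big(\tfrac72K+\tfrac32z\big)
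=a_N+\tfrac{53}{16}K+\tfrac{17}{16}z .
\]
Using $D+b_N=K+z-a_N$, we get
\[
\phi_N(x)=\tfrac{11}{16}K-2a_N-\tfrac z{16}+\tfrac34\min(z,0)
=1-\tfrac z{16}+\tfrac34\min(z,0),
\]
as claimed.

The second statement concerns the states used in Claim~\ref{clm:rec}, in which no non-zero link of
stage $N$ has been crossed yet. There again $D\le K/400$, and there are three cases.
\begin{itemize}
\item The long link is pending opposite a tail link. Crossing the long link costs at most
$b_N+3K<3.7K$, while the tail link costs at least $4K$.
\item The short link is pending opposite the tail link of length $6K$. Crossing the short link
costs at most $a_N+\frac38\cdot4K+\frac12(a_N+D+6K)<5.1K$.
\item Two tail links are pending. Their lengths are $4K$ and $6K$, or $6K$ and $\infty$.
\end{itemize}
In each case the preferred link is better by more than $D$, so it is chosen from either end.
\end{proof}

\section{Unit weights and fair edges}\label{app:unit}

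Let $\eta=2^{-\ell}$. We transform the instance of Section~\ref{sec:unit} in four steps, each of
which keeps it series-parallel. Call an edge \emph{uncertain} if its blocking probability lies
strictly between $0$ and $1$. In a graph with $\nu$ vertices, some optimal policy makes at most
$\nu^2$ moves, since it walks to each new vertex along a path.

\begin{enumerate}
\item Every uncertain edge is first seen from its end on the side of $s$. Replace it by an
uncertain edge of weight $0$ at that end, followed by a never blocked edge of the old weight. The
optimal cost does not change.

\item Round the blocking probability of each uncertain edge to a multiple of $\eta$ strictly
between $0$ and $1$. This changes the distribution by at most $\eta|E|$ in total variation, and so
changes the optimal cost by $O(\eta)$. Then replace each uncertain edge by a series-parallel
network of at most $\ell$ edges, of weight $0$ and blocking probability $1/2$, whose terminals are
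connected with the same probability. Such a network exists, because adding one edge in series or
in parallel turns a connection probability $q$ into $q/2$ or $(1+q)/2$. (The series case is used in
\cite{FSBW}.) The traveler explores the network for free, so the replacement does not change the
optimal cost.

\item In a binary series-parallel decomposition, extend both parts of every composition by a never
blocked edge of weight $0$ at each terminal. The graph becomes simple, with maximum degree three.
The optimal cost does not change.

\item Round every weight up to a positive multiple of $\eta$. This changes the optimal cost by
$O(\eta\ell^2)$. The uncertain edges now have weight $\eta$. Subdivide all other edges into edges
of weight $\eta$, and divide all weights by $\eta$.
\end{enumerate}

Choose $\eta$ between $P^{-c'}$ and $2P^{-c'}$, where the constant $c'$ is large in terms of $c$
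and $\kappa$. The final graph has polynomial size. Before the scaling, the two cases of
Claim~\ref{clm:unit} still differ by at least $d/4$, and the optimal cost is at most $4$. So they
differ by a factor of at least $1+d/16$. The default path alone gives $|V|\ge1/\eta$, and hence
$(1+|V|^{-\kappa})^2<1+d/16$ for $c'$ large enough. \qed

\end{document}
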